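\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Existence and non-existence of multi-time dynamics with interior-boundary conditions in 1+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lienert and Nickel introduced a multi-time model of at most $N$ Dirac particles on a line which split and merge through interior-boundary conditions (IBCs). Their main theorem asserts existence and uniqueness of solutions for every $N$. We show that it is false in this generality: whenever $N\ge3$ and the IBC couples different sectors, there are smooth, compactly supported, compatible initial data with no solution. We then give a short proof of all that remains, namely uniqueness for every $N$ and existence in every other case, for any mass. The obstruction comes from the non-local cutoff on the particle number. For a model with a local cutoff, which agrees with the original one when $N=2$, our proof yields a unique $C^1$-solution for every $N$.
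\end{abstract}

\section{Introduction}

An interior-boundary condition (IBC) describes particle creation by tying the wave function at a collision of two particles to its value in the sector with one particle fewer \cite{TT}. A relativistic version calls for a multi-time wave function, which has a separate time variable and evolution equation for each particle. Such a system is overdetermined, and it is solvable only if its equations are consistent with each other \cite{PT1}.

In one space dimension, consistent contact interactions were constructed by a method of multi-time characteristics, first for two massless particles \cite{L15} and then for any fixed number \cite{LN15}. Photon--electron systems with massive electrons followed in \cite{KLT,FLT}. Particle creation with an ultraviolet cutoff was treated in \cite{LNT}. Lienert and Nickel \cite{LN} combined multi-time equations with IBCs on a Fock space truncated at $N$ particles. Their main result, Theorem 4.1 (Theorem 4.3 with mass), states that all compatible initial data lead to a unique solution. We know of no other proof and of no correction.

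This paper began as a search for a simpler proof, and it answers two questions:
\begin{enumerate}
\item For which parameters does the theorem hold?
\item How can the model be changed so that it holds for all $N$?
\end{enumerate}
\emph{We do not prove the theorem at its stated strength, because it is false.} With $B$ the coupling matrix in the IBC, its existence claim holds if and only if $N\le2$ or $B=0$. It is restored for all $N$ if the cutoff is imposed by a conserved additive charge, a device familiar from the Lee model \cite{Lee}, and an alternating sign is removed.

The positive results rest on one construction, in which each particle is moved backwards along its light ray exactly once. This replaces the time-ordered list of collisions, the products of propagation and vertex operators and the weighted norms of \cite{LN}, and the mass needs no separate treatment. We take the multi-time characteristics and the idea of an induction over collisions from \cite{L15,LN15}. The view of consistency as path independence is explained in \cite{PT1}. The Dyson series is classical, as is gaining regularity by differentiating in time \cite{RM}. The proofs use no result of these papers.

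\paragraph{Structure of the paper.} Sec.~\ref{sec:model} describes the model and solves the massless case $N=2$ directly. Sec.~\ref{sec:results} states the results, Thm.~\ref{thm:global} for the original model and Thm.~\ref{thm:local} for the modified one. The proofs, beginning with the counterexample, are in Sec.~\ref{sec:proofs}. Sec.~\ref{sec:disc} is a brief discussion.

\section{The model}\label{sec:model}

\subsection{Equations}

For a spacetime point $x_k=(t_k,z_k)$ let $u_k=z_k-t_k$ and $v_k=z_k+t_k$. The ordered spacelike configurations are those in which both $u_k$ and $v_k$ increase strictly with $k$. For non-negative times, their closure is the convex set
\[
X_n=\{u_1\le\dots\le u_n,\quad v_1\le\dots\le v_n,\quad u_k\le v_k\ \ \forall k\}.
\]
Let $X_n^T\subset X_n$ be the part where all $t_k\le T$, and $F_k\subset X_n$ the part where $x_k=x_{k+1}$. Initial data $\psi_0$ live on $X_n^0=\{z_1\le\dots\le z_n\}$.

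The wave function has a component $\psi_\alpha:X_n^T\to\C$ for each \emph{word} $\alpha=s_1\dots s_n$ of spins $s_k=\pm$, where $1\le n\le N$. With $D_k=\partial_{t_k}-s_k\partial_{z_k}$, the evolution equations of \cite{LN} are
\begin{equation}\label{eq:evol}
iD_k\psi_\alpha=(K_k\psi)_\alpha,\qquad k=1,\dots,n,
\end{equation}
where
\begin{equation}\label{eq:K}
(K_k\psi)_{..s..}(..,x,..)=m\,\psi_{..(-s)..}(..,x,..)+(-1)^k\sum_{r,r'}A_s^{rr'}\psi_{..rr'..}(..,x,x,..).
\end{equation}
Here $m\in\R$, the displayed entries begin at position $k$, and the dots stand for unchanged entries. \emph{The sum is omitted if $n=N$.} The IBC, imposed at every position and for all values of the other arguments, is
\begin{equation}\label{eq:ibc}
\big(\psi_{..-+..}-e^{i\theta}\psi_{..+-..}\big)(..,x,x,..)=\sum_sB^s\psi_{..s..}(..,x,..).
\end{equation}
The coefficients are those of \cite[Thm.~3.2]{LN}: for some $w_\pm\in\C$ and $\theta,\phi\in\R$,
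\begin{equation}\label{eq:AB}
A_s^{-+}=\overline{w}_s,\quad A_s^{+-}=e^{-i\phi}\,\overline{w}_s,\quad A_s^{--}=A_s^{++}=0,\quad B^s=\frac{1+e^{i(\theta+\phi)}}{2i}\,w_s .
\end{equation}
We call \eqref{eq:evol}--\eqref{eq:AB} the model with \emph{global cutoff}.

\subsection{Solutions and initial data}

Fix a word. A \emph{slide} of particle $k$ is a segment in $X_n$ along which the other particles are at rest and $c_k=z_k+s_kt_k$ is constant. Note that $c_k=u_k$ for $s_k=-$ and $c_k=v_k$ for $s_k=+$. We read an equation $iD_k\psi_\alpha=f$ as
\[
\psi_\alpha(q)-\psi_\alpha(p)=-i\int_p^qf\,dt_k\qquad\text{for every slide of particle $k$ from $p$ to $q$.}
\]
A \emph{weak solution} is a bounded Borel function which satisfies \eqref{eq:evol} in this sense and the IBC pointwise. The solutions considered in \cite{LN} are bounded and have bounded derivatives in the interior of $X_n^T$. They extend to Lipschitz functions on $X_n^T$, and every slide is a limit of interior slides. Hence they are continuous weak solutions.

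By $C^1_b$ we mean that a function and its first derivatives are bounded and continuous up to the boundary. Data $\psi_0\in C^1_b$ are \emph{compatible} if the IBC is satisfied both by $\psi_0$ and by
\[
(H\psi_0)_\alpha=\sum_k\big(is_k\partial_{z_k}\psi_{0,\alpha}+(K_k\psi_0)_\alpha\big).
\]
This is necessary for a $C^1_b$-solution, as one sees by differentiating the IBC with respect to the common time at $t=0$. For $N=2$ and $m=0$ it is exactly the pair of conditions in \cite[Sec.~3.1]{LN}. (The version printed for general $N$ in \cite[Sec.~4.1]{LN} reverses the sign of the normal derivative and lacks the source terms of the upper sector. Our counterexample satisfies both versions.)

\subsection{A building block: two massless sectors}\label{sec:two}

Let $N=2$ and $m=0$, and let the data be compatible. For $s_1s_2\ne+-$, both particles can be slid back to time zero, so $\psi_{s_1s_2}=\psi_{0,s_1s_2}(c_1,c_2)$. Use the IBC to eliminate $\psi_{+-}(x,x)$ from the one-particle equation. What remains is
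\[
iD_1\psi_s=e^{-i\theta}A_s^{+-}\sum_rB^r\psi_r+g_s
\]
with known $g_s\in C^1_b$. Picard iteration along the characteristics solves this constant-coefficient system uniquely in $C^1_b$.

For the spins $+-$, two backward slides lead to time zero if $v_1\le u_2$. If $v_1\ge u_2$, they lead to $(x,x)$, where $x$ has the null coordinates $(u,v)=(u_2,v_1)$. Thus
\[
\psi_{+-}(x_1,x_2)=\begin{cases}\psi_{0,+-}(v_1,u_2),&v_1\le u_2,\\ e^{-i\theta}\big(\psi_{0,-+}(u_2,v_1)-\sum_sB^s\psi_s(x)\big),&v_1\ge u_2.\end{cases}
\]
Compatibility says that the two expressions, and their derivatives in the transversal direction $\partial_{t_1}+\partial_{t_2}$, agree where $v_1=u_2$. So the solution exists, is unique and lies in $C^1_b$.

\section{The case of $N$ sectors}\label{sec:results}

\subsection{The global cutoff}

\begin{theorem}[Range of validity of the existence and uniqueness theorem]\label{thm:global}
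Let $N\in\N$, $T>0$ and $m\in\R$, and consider the model with global cutoff.
\begin{enumerate}
\item[(a)] A weak solution is uniquely determined by its initial data.
\item[(b)] If $N\le2$ or $B=0$, all compatible data have a $C^1_b$-solution.
\item[(c)] If $N\ge3$ and $B\ne0$, there are smooth, compactly supported, compatible data with no continuous weak solution.
\end{enumerate}
\end{theorem}

Part (c) is proved in Sec.~\ref{sec:counter}, and parts (a) and (b) in Sec.~\ref{sec:rest}.

\paragraph{Remarks.}
\begin{enumerate}
\item The mechanism behind (c) is visible for $N=3$ and $m=0$. The IBC equates a combination of three-particle components at $(x,y,y)$ with a combination of two-particle components at $(x,y)$. In the variable $x$, the first obeys the free equation and the second an equation with a source. So the corresponding combination of sources must vanish, and nothing in the hypotheses ensures this. A related constraint, on the dependence of boundary phases on the other particles, was noticed in \cite[Sec.~5]{LN15}.
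\item The gap in \cite{LN} is in Lemma 7.6, which solves one sector for arbitrary boundary values. These values must themselves satisfy the equations of the particles not involved in the collision; this is hypothesis (ii) of Lemma~\ref{lem:solve} below.
\item For $N\ge4$ the factor $(-1)^k$ causes a second problem. Doubling particle $k$ moves a particle $l>k$ to position $l+1$, so the two sides of the consistency condition in \cite[Lemma 7.5]{LN} have opposite signs. This agrees with the observation in \cite{PT2} that a reaction among three fermions is inconsistent.
\end{enumerate}

\subsection{A local cutoff}

In \eqref{eq:K}, whether a particle can split depends on how many particles exist elsewhere. To avoid this, give each particle a \emph{weight} $\ell\in\N$ which is additive under splitting and merging. Words are now sequences $\alpha=(s_1,\ell_1)\dots(s_n,\ell_n)$ with $\ell_1+\dots+\ell_n=N$, so again $1\le n\le N$. The model with \emph{local cutoff} consists of \eqref{eq:evol} with
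\begin{equation}\label{eq:Kloc}
(K_k\psi)_{..(s,\ell)..}(..,x,..)=m\,\psi_{..(-s,\ell)..}(..,x,..)-\sum_{j=1}^{\ell-1}\sum_{r,r'}A_s^{rr'}\psi_{..(r,j)(r',\ell-j)..}(..,x,x,..)
\end{equation}
and the IBC
\begin{equation}\label{eq:ibcloc}
\big(\psi_{..(-,j)(+,j')..}-e^{i\theta}\psi_{..(+,j)(-,j')..}\big)(..,x,x,..)=\sum_sB^s\psi_{..(s,j+j')..}(..,x,..).
\end{equation}
Weak solutions, $H$ and compatibility are defined as before. For $N\le2$ the weights are determined by $n$, and the two models coincide.

\begin{theorem}[Existence and uniqueness for all $N$]\label{thm:local}
Let $N\in\N$, $T>0$ and $m,\theta\in\R$, and let $A\in\C^{2\times4}$ and $B\in\C^{1\times2}$ be arbitrary. In the model with local cutoff:
\begin{enumerate}
\item[(a)] Bounded continuous data satisfying the IBC have exactly one weak solution, and it is continuous.
\item[(b)] If the data are compatible, this solution lies in $C^1_b$.
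\end{enumerate}
\end{theorem}

The proof occupies Secs.~\ref{sec:descent}--\ref{sec:reg}.

\paragraph{Remark.} The substitution $(t_k,s_k)\mapsto(-t_k,-s_k)$ produces a model of the same form with other $m,\theta,A,B$. One can therefore solve backwards to the time $-T$ and from there forwards. This gives existence and uniqueness for all $t_k\in[-T,T]$, and in particular \cite[Thm.~3.1]{LN}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of theorem \ref{thm:global}(c)}\label{sec:counter}

Choose a spin $\sigma$ with $B^\sigma\ne0$, and $0<\delta\le\min\{1,T\}$ with $|m|\delta\le\frac15$. Let $h$ be smooth and compactly supported in $\{z_1<\dots<z_N\}$, with $0\le h\le1$ and $h(-\delta,\delta,3,\dots,N)=1$. Put
\[
\psi_{0,-+\sigma\dots\sigma}=h,
\]
and let all other components of $\psi_0$ be zero. The data vanish in the lower sectors and near all collisions, so they are compatible.

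Suppose that $\psi$ is a continuous weak solution. Fix $y_j=(0,j)$ for $3\le j\le N$, and let $\Delta$ be the triangle $-\delta\le u\le v\le\delta$. All its points are spacelike to the $y_j$ and have times at most $\delta$. For $x\in\Delta$ and $(x_1,x_2)\in X_2\cap\Delta^2$ define
\begin{align*}
\chi_s(x)&=\sum_rB^r\psi_{s\,\sigma\dots\sigma\,r}(x,y_3,\dots,y_N),\\
\eta_{s_1s_2}(x_1,x_2)&=\sum_rB^r\psi_{s_1s_2\,\sigma\dots\sigma\,r}(x_1,x_2,y_3,\dots,y_N),
\end{align*}
each with $N-3$ indices $\sigma$.

The IBC at $y_N$ reads
\[
\chi_s(x)=\big(\psi_{s\,\sigma\dots\sigma-+}-e^{i\theta}\psi_{s\,\sigma\dots\sigma+-}\big)(x,y_3,\dots,y_N,y_N).
\]
The right-hand side belongs to the $N$-particle sector, which has no $A$-term. Hence $iD_1\chi_s=m\chi_{-s}$. Since $\chi$ vanishes at $t=0$, we get $\sup|\chi|\le|m|\delta\sup|\chi|$, that is, $\chi=0$.

On the other hand, $\chi$ is built from the $(N-1)$-particle sector. The IBC and the evolution equation for the first particle of that sector give
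\begin{align*}
\big(\eta_{-+}-e^{i\theta}\eta_{+-}\big)(x,x)&=\textstyle\sum_sB^s\chi_s(x)=0,\\
\overline{w}_\sigma\big(\eta_{-+}+e^{-i\phi}\eta_{+-}\big)(x,x)&=m\chi_{-\sigma}(x)-iD_1\chi_\sigma(x)=0.
\end{align*}
By \eqref{eq:AB}, $B^\sigma\ne0$ means that $w_\sigma\ne0$ and $e^{-i\phi}\ne-e^{i\theta}$. Therefore
\begin{equation}\label{eq:vanish}
\eta_{-+}(x,x)=\eta_{+-}(x,x)=0\qquad\text{for all }x\in\Delta .
\end{equation}

Now $\eta$ satisfies the free Dirac equation in both variables. For $x=(\delta,0)$ and the spins $-+$, two slides join $(x,x)$ to the initial configuration $(-\delta,\delta)$, where $\eta_{-+}=B^\sigma$. If $m=0$, this gives $\eta_{-+}(x,x)=B^\sigma\ne0$, contradicting \eqref{eq:vanish}.

For general $m$, let $M=\sup|\eta|$. As in Sec.~\ref{sec:two}, two backward slides take any configuration to time zero or, for the spins $+-$, to the diagonal, where \eqref{eq:vanish} applies. Hence $M\le|B^\sigma|+\frac25M$, so $M\le\frac53|B^\sigma|$. It follows that $|\eta_{-+}(x,x)-B^\sigma|\le\frac25M<|B^\sigma|$, which again contradicts \eqref{eq:vanish}. \qed

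\subsection{The backward path and uniqueness}\label{sec:descent}

This subsection applies to both models. Call $k$ \emph{outgoing} for the word $\alpha$ if $s_ks_{k+1}=+-$. Solving the IBC for this component puts it in the form
\begin{equation}\label{eq:R}
\psi_\alpha=(R_k\psi)_\alpha\quad\text{on }F_k,\qquad k\text{ outgoing}.
\end{equation}
Order the words first by length and then lexicographically by their spins, with $-$ before $+$. Then $(R_k\psi)_\alpha$ involves only words earlier than $\alpha$.

Fix $\alpha$, a time $\tau\ge0$ and $q\in X_n$. We slide each particle backwards once: first those with spin $-$ from left to right, then those with spin $+$ from right to left. A particle moves as long as its time exceeds $\tau$ and the configuration stays in $X_n$. The new coordinates are
\begin{equation}\label{eq:path}
\begin{aligned}
u_k'&=u_k,& v_k'&=\max\{v'_{k-1},\min\{v_k,u_k+2\tau\}\}&&\text{if }s_k=-,\\
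v_k'&=v_k,& u_k'&=\min\{u'_{k+1},\max\{u_k,v_k-2\tau\}\}&&\text{if }s_k=+,
\end{aligned}
\end{equation}
with $v_0'=-\infty$ and $u'_{n+1}=+\infty$. Let $k_j$ be the particle moved in step $j$ and $P_jq$ the configuration after that step. Put $P_0q=q$ and $\pi q=P_nq$. All $P_j$ are $1$-Lipschitz in the maximum norm of the null coordinates, which is the norm we use from now on.

\begin{lemma}\label{lem:end}
The endpoint $\pi q$ lies in $X_n^\tau$ or in $F_k$ for an outgoing $k$.
\end{lemma}

\begin{proof}
Call a particle late if its time in $\pi q$ exceeds $\tau$. A late particle with spin $-$ has $v_k'=v'_{k-1}$ by \eqref{eq:path}. Since $u'_{k-1}\le u_k'$, its left neighbor is late too. Likewise, a late particle with spin $+$ has $u_k'=u'_{k+1}$ and a late right neighbor. So a maximal run of consecutive late particles starts with $+$ and ends with $-$. It contains an outgoing pair, and both null coordinates of this pair agree.
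\end{proof}

If $iD_k\psi=f_k$ for all $k$, integration along the path gives
\begin{equation}\label{eq:rep}
\psi_\alpha(q)=\psi_\alpha(\pi q)+J_\alpha(q),\qquad J_\alpha(q)=-i\sum_{j=1}^n\int_{P_jq}^{P_{j-1}q}f_{k_j,\alpha}\,dt_{k_j}.
\end{equation}
For $\eps>0$ and $\lambda\in\{0,1\}$, let $\|\psi_\alpha\|_\tau=\sup|\psi_\alpha|+\lambda\eps\Lip(\psi_\alpha)$, taken on $X_n^\tau$, and $\|\psi\|_\tau=\max_\alpha\|\psi_\alpha\|_\tau$.

\begin{lemma}\label{lem:est}
There is a constant $C$, depending only on $N$ and $B$, such that $iD_k\psi=f_k$ and the IBC imply
\[
\|\psi\|_{\tau+\eps}\le C\Big(\|\psi\|_\tau+\eps\max_k\|f_k\|_{\tau+\eps}\Big).
\]
\end{lemma}

\begin{proof}
On $X_n^{\tau+\eps}$, each integral in \eqref{eq:rep} has the form
\[
d(q)\int_0^1f_{k_j,\alpha}\big((1-r)P_jq+rP_{j-1}q\big)\,dr,\qquad 0\le d\le\eps,\quad\Lip(d)\le1 .
\]
Hence $\|J_\alpha\|_{\tau+\eps}\le2n\eps\max_k\|f_k\|_{\tau+\eps}$.

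By Lemma~\ref{lem:end}, the closed sets $\pi^{-1}(X_n^\tau)$ and $\pi^{-1}(F_k)$, $k$ outgoing, cover $X_n^{\tau+\eps}$. On the first, $\psi_\alpha\circ\pi$ is controlled by $\|\psi\|_\tau$. On the others it equals $(R_k\psi)_\alpha\circ\pi$ and is controlled by the norms $\|\psi_{\alpha'}\|_{\tau+\eps}$ of earlier words $\alpha'$. A function on a convex set is $L$-Lipschitz if it is so on each member of a finite closed cover. The claim follows by induction over the finitely many words.
\end{proof}

Doubling a particle preserves times and distances. Thus $\|K_k\psi\|_\tau\le\kappa\|\psi\|_\tau$, with $\kappa$ depending only on $N$, $m$ and $A$. We fix $\eps$ such that $T/\eps\in\N$ and $C\kappa\eps\le\frac12$.

\paragraph{Uniqueness.} For a weak solution, Lemma~\ref{lem:est} with $\lambda=0$ gives $\|\psi\|_{\tau+\eps}\le2C\|\psi\|_\tau$. So $\psi$ vanishes if its initial data do.

\subsection{Proof of theorem \ref{thm:local}(a)}\label{sec:exist}

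We now consider the local cutoff and use the path with $\tau=0$. Functions are defined on all of $X_n$ and bounded on each $X_n^T$. When operations are composed, an index keeps referring to the same particle, even if its position in the word has shifted.

The operations $K_k$ and $R_k$ rewrite one letter or two adjacent letters, with coefficients that depend on these letters alone. Hence \emph{the operations $D_k$, $K_k$, $R_k$ commute whenever they act on disjoint sets of particles.} This is the property that \eqref{eq:K} lacks.

\begin{lemma}\label{lem:solve}
Let $\psi_0$ be continuous and satisfy the IBC. Let the $f_k$ be continuous, and assume:
\begin{enumerate}
\item[(i)] for $k\ne l$, $D_lf_k$ and $D_kf_l$ exist and are the same continuous function;
\item[(ii)] $f_l=R_kf_l$ on $F_k$ whenever $k$ is outgoing and $l\notin\{k,k+1\}$.
\end{enumerate}
Then there is a continuous $\psi$ with initial data $\psi_0$ which satisfies $iD_k\psi=f_k$ and the IBC.
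\end{lemma}

\begin{proof}
Suppose that the components of all words earlier than $\alpha$ have been constructed. Define $\beta=\psi_{0,\alpha}$ on $X_n^0$, and $\beta=(R_k\psi)_\alpha$ on $F_k$ for each outgoing $k$. These prescriptions agree on $X_n^0\cap F_k$ because $\psi_0$ satisfies the IBC. Two different outgoing pairs are disjoint, so on $F_k\cap F_l$ the IBC for the earlier words gives
\[
R_k\psi=R_kR_l\psi=R_lR_k\psi=R_l\psi .
\]
Thus $\beta$ is well defined and continuous. By Lemma~\ref{lem:end} we may set
\begin{equation}\label{eq:def}
\psi_\alpha(q)=\beta(\pi q)+J_\alpha(q).
\end{equation}
This function is continuous and has the right initial values. We drop the index $\alpha$.

\emph{The equations.} Consider a slide of the particle $l=k_b$ from $p$ to $q$. For $\tau=0$, the final positions \eqref{eq:path} depend only on $c_1,\dots,c_n$, so they are the same for $p$ and $q$. Hence $P_jp=P_jq$ for $j\ge b$. For $j<b$, the points $P_jp$ and $P_jq$ are joined by a slide of particle $l$; put $a_j=\int_{P_jp}^{P_jq}f_l\,dt_l$.

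For $1\le j<b$, the points $P_{j-1}p$, $P_{j-1}q$, $P_jq$, $P_jp$ are the corners of a rectangle, which lies in $X_n$ by convexity. By (i) and Fubini's theorem,
\[
\int_{P_jq}^{P_{j-1}q}f_{k_j}\,dt_{k_j}-\int_{P_jp}^{P_{j-1}p}f_{k_j}\,dt_{k_j}=a_{j-1}-a_j .
\]
The same difference equals $a_{b-1}$ for $j=b$ and zero for $j>b$. Summing over $j$ gives $\psi(q)-\psi(p)=-ia_0$, which is the equation $iD_l\psi=f_l$.

\emph{The IBC.} Let $q\in F_k$ with $k$ outgoing. By \eqref{eq:path}, the particles $k$ and $k+1$ do not move, so the path stays in $F_k$. For every other particle $l$, the induction hypothesis and (ii) give $iD_lR_k\psi=R_kf_l=f_l$ on $F_k$. Thus $\psi-R_k\psi$ is constant along the path, and it vanishes at $\pi q$.
\end{proof}

Put $\psi^{[-1]}=0$. For $j\ge0$, let $\psi^{[j]}$ be given by Lemma~\ref{lem:solve} with $f_k=K_k\psi^{[j-1]}$, using the data $\psi_0$ for $j=0$ and zero data for $j\ge1$. The hypotheses are trivial for $j=0$. They pass from each step to the next because
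\[
iD_lK_k\psi^{[j]}=K_kK_l\psi^{[j-1]}=K_lK_k\psi^{[j-1]}=iD_kK_l\psi^{[j]},\qquad R_kK_l\psi^{[j]}=K_lR_k\psi^{[j]}=K_l\psi^{[j]} .
\]
By Lemma~\ref{lem:est}, each partial sum $S_\tau=\sum_{j=0}^M\|\psi^{[j]}\|_\tau$ is finite and satisfies $S_{\tau+\eps}\le CS_\tau+\frac12S_{\tau+\eps}$. Therefore
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\|\psi^{[j]}\|_{p\eps}\le(2C)^p\,\|\psi_0\|_0\qquad\text{for all }p\in\N .
\end{equation}
With $\lambda=0$, this shows that $\psi=\sum_j\psi^{[j]}$ converges uniformly on each $X_n^T$. The sum is a continuous weak solution with data $\psi_0$, and uniqueness was shown above. \qed

\subsection{Proof of theorem \ref{thm:local}(b)}\label{sec:reg}

\paragraph{Piecewise regularity.} Divide $X_n$ into finitely many closed convex \emph{cells}, according to the order of the $2n$ numbers $u_k,v_k$. Call a continuous function \emph{piecewise $C^1$} if it is $C^1$ up to the boundary on each cell. We claim that all $\psi^{[j]}$ are piecewise $C^1$.

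Fix a cell. On it, each coordinate of $P_1q,\dots,P_nq$ is a fixed coordinate of $q$, by \eqref{eq:path} with $\tau=0$. The same holds for the configurations at which $K_k$ and $R_k$ evaluate their argument. Such a substitution maps the cell linearly into a single cell. Moreover, $\pi$ maps the cell into a single one of the sets in Lemma~\ref{lem:end}, since these are defined by equalities of coordinates.

Each integral in $J_\alpha$ runs over one null coordinate, between two coordinates of $q$. Cut it at the coordinates of $q$ lying in between, and rescale each piece to $[0,1]$. The argument of the integrand then stays in one cell, so the piece is $C^1$ in $q$. The claim now follows from \eqref{eq:def}, by induction over $j$ and the words.

By \eqref{eq:sum} with $\lambda=1$, the series also converges in the Lipschitz norm on each $X_n^T$. So $\psi$ is piecewise $C^1$, with bounded derivatives on each $X_n^T$.

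\paragraph{The time derivative is continuous.} Let $e$ be the vector that raises all times by one. For any $q$, the points $q+he$ with small $h\ge0$ lie in a single cell. Hence
\[
\dot\psi(q)=\lim_{h\downarrow0}\frac{\psi(q+he)-\psi(q)}{h}
\]
exists everywhere. The difference quotients are uniformly bounded weak solutions, so $\dot\psi$ is a weak solution by dominated convergence.

We show by induction over the words that $\dot\psi_\alpha=-i(H\psi_0)_\alpha$ at each $q\in X_n^0$. If $q\in F_k$ for an outgoing $k$, both sides satisfy \eqref{eq:R}, and the induction hypothesis applies. Otherwise, for small $h$, the configuration $q+he$ has $c_k<c_{k+1}$ for every outgoing $k$. These numbers are constant along the path, whereas $c_k\ge c_{k+1}$ on $F_k$. So $\pi(q+he)\in X_n^0$ by Lemma~\ref{lem:end}, and \eqref{eq:rep} gives
\[
\psi_\alpha(q+he)=\psi_{0,\alpha}(z_1+s_1h,\dots,z_n+s_nh)-ih\sum_k(K_k\psi_0)_\alpha(q)+o(h),
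\]
as required. The data $-iH\psi_0$ are bounded and continuous and satisfy the IBC. By part (a), $\dot\psi$ is continuous.

\paragraph{Matching the cells.} A wall between two adjacent cells lies in a hyperplane $u_k=v_l$, to which $e$ is transversal. On the wall, the tangential derivatives from the two sides agree because $\psi$ is continuous. The derivatives along $e$ agree because $\dot\psi$ is continuous. Since $X_n$ is convex, any two cells containing a given point are linked by a chain of adjacent cells containing it. The gradients on the cells therefore form one continuous function, and $\psi\in C^1_b$. \qed

\subsection{Proof of theorem \ref{thm:global}(a) and (b)}\label{sec:rest}

Part (a) was shown in Sec.~\ref{sec:descent}. For $N\le2$, part (b) is Thm.~\ref{thm:local}.

If $B=0$, then $w=0$ or $e^{-i\phi}=-e^{i\theta}$ by \eqref{eq:AB}. In either case the sum in \eqref{eq:K} vanishes for every function satisfying the IBC, so the sectors decouple. The $n$-particle sector is then the model with local cutoff, total weight $n$ and $A=B=0$, with data supported on the words whose weights all equal $1$. Thm.~\ref{thm:local} applies to it. \qed

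\section{Discussion}\label{sec:disc}

The existence theorem of \cite{LN} holds for two sectors and for uncoupled sectors, and in no other case. The counterexample compares the wave function at unequal times, so it says nothing against the single-time version of the model. It shows that a bound on the total particle number, although harmless in appearance, acts at a distance.

The local cutoff gives consistent dynamics with any finite number of sectors. For $N\ge3$ it is a different model: its particles carry a weight, and the sign $(-1)^k$ that reflects Fermi statistics in \cite{LN} is absent. The balance of probability currents is retained. For the coefficients \eqref{eq:AB}, the algebraic identity of \cite[Thm.~3.2]{LN} applies to each splitting $\ell=j+j'$ separately and gives
\[
\sum_sD_k|\psi_{..(s,\ell)..}|^2(..,x,..)=2\sum_{j+j'=\ell}\Big(|\psi_{..(-,j)(+,j')..}|^2-|\psi_{..(+,j)(-,j')..}|^2\Big)(..,x,x,..).
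\]
We leave open whether a model without any cutoff has global solutions. The constant in Lemma~\ref{lem:est} grows with $N$, so a different estimate would be needed.

\end{document}
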